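\documentclass[12pt,english]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremone}{Theorem 1}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kb}{\overline{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Puiseux expansions and specializations with prescribed inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the quotient field of a Dedekind domain of characteristic zero and
$E/k(T)$ a finite Galois extension with $E/k$ regular. A theorem of Legrand
prescribes, at finitely many good primes, the inertia groups of the
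specializations of $E/k(T)$ along an arithmetic progression. If $k$ is
hilbertian, infinitely many of them also keep the full Galois group. We give a
short self-contained proof, with the same excluded primes and the same modulus.
It consists in differentiating Puiseux expansions, and does not call on
Beckmann's theorem, Abhyankar's lemma or the purity of the branch locus.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to realize a finite group $G$ over a number field $k$ is to start
from a Galois extension $E/k(T)$ of group $G$, with $E/k$ regular, and to
specialize $T$. Hilbert's irreducibility theorem supplies points $t_0$ at which
the specialization $E_{t_0}/k$ still has group $G$. One would like to choose
$t_0$ so as to control the ramification of $E_{t_0}/k$ as well.

Legrand \cite{Leg13} showed how to do this outside an explicit finite set of
primes. Write $t_1,\dots,t_r$ for the branch points of $E/k(T)$ and
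$C_1,\dots,C_r$ for their inertia canonical classes. The terminology is recalled
in \S2.1.

\begin{theoremone}[{\cite[theorem 1]{Leg13}}]
Let $\mathcal{S}$ be a finite set of good primes for $E/k(T)$. To each
$\cP\in\mathcal{S}$, attach an integer $a_\cP\geq 1$ and a branch point
$t_{i_\cP}$ such that $\cP$ unitizes $t_{i_\cP}$ and lies under a prime of
$k(t_{i_\cP})$ of residue degree $1$. Then infinitely many
$t_0\in k\smallsetminus\{t_1,\dots,t_r\}$ have both of these properties:

\smallskip\noindent
{\rm(1)} $\Gal(E_{t_0}/k)=G$,

\smallskip\noindent
{\rm(2)} at every $\cP\in\mathcal{S}$, an element of $C_{i_\cP}^{a_\cP}$
generates the inertia group of $E_{t_0}/k$.
\end{theoremone}

We prove this in the most general form given in \cite{Leg13}. Part (2) is
obtained over any Dedekind domain of characteristic zero and along a whole
arithmetic progression (theorem \ref{main}). Part (1) is obtained, together with
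linear disjointness, whenever $k$ is hilbertian (corollary \ref{hilbert}).

The difficulty is to compute the inertia group of $E_{t_0}/k$ at $\cP$ when
$t_0$ is congruent to a branch point. In \cite{Leg13}, this computation is quoted
as the ``Specialization Inertia Theorem'', a version of a theorem of Beckmann
\cite[proposition 4.2]{Bec91}. Conrad \cite{Con00} and Gillibert
\cite[appendix]{Bil18} gave geometric proofs of results of this type. They rest
on the structure of tame covers of two-dimensional schemes, that is, on
Abhyankar's lemma and purity. Puiseux expansions have also been used to study
specializations, by Dvornicich and Zannier \cite{DZ94}, by Bilu \cite{Bil18} and
by K\"onig, Legrand and Neftin \cite{KLN19}. That method is more elementary.
However, it controls denominators through Eisenstein's theorem, which discards a
further finite set of primes, so it does not give theorem 1 as stated.

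We make the elementary method work at every good prime. Consider a function in
$E$ which is integral over the $\cP$-integral polynomials, and expand it at a
$\cP$-integral branch point. The Leibniz rule shows that the coefficients are
integral (lemma \ref{integral}). Reducing them modulo $\cP$ then shows that they
are unramified (lemma \ref{fixed}). So, when the series is summed at $t_0$,
inertia moves nothing but the radical $(t_0-t_i)^{1/e}$, and the inertia group
can be read off. Apart from Puiseux's theorem, only basic ramification theory is
needed.

Lemma \ref{integral} has close predecessors. It is an integral variant of a
theorem of Dwork and Robba on radii of convergence \cite[theorem 2.1]{DR79}, in
the form given by Zannier \cite[proposition 4.1]{Zan01} (see also
\cite[\S3.2]{VZ25}). The idea of transferring a bound from the Gauss valuation to
the origin comes from Dwork's theory, although we need no differential equation.
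Showing that derivatives preserve an integral closure by a check in codimension
one is the idea of Zariski's proof of purity \cite{Zar58}; see also \cite{AK71}.
Our contribution is the short direct argument obtained by combining these ideas.
None of the results just mentioned is used below.

Section 2 treats one prime. Section 3 deduces the theorem by weak approximation.
The intersection multiplicities and the inductive construction of
\cite[\S2.2.1 and \S3.4]{Leg13} are not needed.

\section{Ramification in specializations}

Notation is fixed in \S2.1, and the inertia group at one prime is computed in
\S2.2.

\subsection{Basics}

From now on, $A$ is a Dedekind domain of characteristic zero, $k$ is its quotient
field, $\kb$ is an algebraic closure of $k$ and $\mathrm{G}_k=\Gal(\kb/k)$. The
extension $E/k(T)$ is finite Galois of group $G$, and $E\cap\kb=k$. Its branch
points $t_1,\dots,t_r\in\mathbb{P}^1(\kb)$ are permuted by $\mathrm{G}_k$.

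\subsubsection{Inertia canonical classes}

Fix a coherent system $(\zeta_n)_n$ of primitive roots of unity. Let $b=t_i$ be a
finite branch point, $e$ its ramification index and $\zeta=\zeta_e$. By Puiseux's
theorem, we may view $E$ as a subfield of $\kb((Z))$, with
$$T=b+Z^e.$$
As $E/k(T)$ is normal, every automorphism of $\kb((Z))$ fixing $k(T)$ induces an
element of $G$. In particular, there is $g\in G$ such that
\begin{equation}\label{eq:g}
(gy)(Z)=y(\zeta Z)\qquad(y\in E).
\end{equation}
By definition, $C_i$ is the conjugacy class of $g$, and $C_i^a$ is that of $g^a$.
For $t_i=\infty$, one uses the variable $1/T$ and $b=0$.

\subsubsection{Specializations}

Let $t_0\in k\smallsetminus\{t_1,\dots,t_r\}$. Let $\varphi$ be any $k$-algebra
morphism from the integral closure of $k[T]$ in $E$ to $\kb$ with
$\varphi(T)=t_0$. Its image is the {\it specialization} $E_{t_0}$. For
$\sigma\in\mathrm{G}_k$, there is a unique $\rho(\sigma)\in G$ such that
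\begin{equation}\label{eq:rho}
\sigma\circ\varphi=\varphi\circ\rho(\sigma),
\end{equation}
and $\rho$ identifies $\Gal(E_{t_0}/k)$ with a subgroup of $G$. Another choice of
$\varphi$ conjugates $\rho$.

\subsubsection{Good primes}

Let $\cP$ be a non-zero prime of $A$, with local ring $A_\cP$ and normalized
valuation $v_\cP$. Given an extension $v$ of $v_\cP$ to $\kb$, write $\cO$ for
its valuation ring, $\fm$ for its maximal ideal and $I\subset\mathrm{G}_k$ for
its inertia group. Thus $I$ consists of the automorphisms which preserve $v$ and
act trivially on $\cO/\fm$. We use three textbook facts (see
\cite[chapter II, \S9]{Neu99} and \cite[chapter I, \S7]{Ser79}):

\smallskip\noindent
- $k$ is dense in the fixed field of the stabilizer of $v$,

\noindent
- the value group of $v$ on the fixed field of $I$ is $\mathbb{Z}$,

\noindent
- $I$ maps onto the inertia group at $v$ of each finite Galois extension of $k$.

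\smallskip
Two points of $\mathbb{P}^1(\kb)$ {\it meet modulo $\cP$} if, for some $v$, they
have the same reduction in $\mathbb{P}^1(\cO/\fm)$. The prime $\cP$
{\it unitizes} a point $t$ if $t\in\{0,\infty\}$, or if $t$ and $1/t$ are both
integral over $A_\cP$.

\begin{definition}[{\cite[definition 2.6]{Leg13}}]\label{good}
The prime $\cP$ is {\it good} for $E/k(T)$ if

\smallskip\noindent
(1) $|G|\notin\cP$,

\noindent
(2) no two distinct branch points meet modulo $\cP$,

\noindent
(3) the prime $\cP A[T]$, that is, the Gauss valuation of $k(T)$ attached to
$v_\cP$, is unramified in $E$,

\noindent
(4) $\cP$ is unramified in $k(t_1,\dots,t_r)$.
\end{definition}

Recall that the Gauss valuation of a polynomial is the least valuation of its
coefficients. The residue extensions in (3) are separable, by (1). The definition
is unchanged when $T$ is replaced by $1/T$. We will never use (4).

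\subsection{The inertia group at one prime}

\subsubsection{Statement of the result}

Fix a good prime $\cP$, an extension $v$ of $v_\cP$ and a branch point $b=t_i$
lying in $\cO$. Keep $e$, $\zeta$, $g$ and the embedding $E\subset\kb((Z))$ from
\S2.1.1. By (2), $b$ is the only branch point in $b+\fm$.

\begin{proposition}\label{local}
Let $t_0\in k$ be such that $a=v(t_0-b)$ is a positive integer. Then the inertia
group of $E_{t_0}/k$ at $\cP$ is conjugate in $G$ to $\langle g^a\rangle$.
\end{proposition}

\subsubsection{Coefficients of Puiseux expansions}

Let $B$ be the integral closure of $A_\cP[T]$ in $E$. It is a finite
$A_\cP[T]$-module, stable under $G$. It lies in $\kb[[Z]]$, since this ring is
integrally closed.

\begin{lemma}\label{integral}
One has $B\subset\cO[[Z]]$.
\end{lemma}

\begin{proof}
Let $F$ be the compositum of $E$ and $\kb(Z)$ in $\kb((Z))$, and set
$D_n=\frac{1}{n!}\,(d/dZ)^n$. Derivations extend uniquely to algebraic extensions
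in characteristic zero, so $D_n$ preserves $F$ and commutes with
$\Gal(F/\kb(Z))$. Moreover, $D_n$ preserves $\cO[Z]$ and
\begin{equation}\label{eq:leibniz}
D_n(xy)=x\,D_ny+y\,D_nx+\sum_{0<j<n}D_jx\;D_{n-j}y\qquad(n\geq1).
\end{equation}

Let $W$ be the ring of a valuation of $F$ which extends

\smallskip\noindent
(a) either the Gauss valuation of $\kb(Z)$ attached to $v$,

\noindent
(b) or the order of vanishing at a point $z\in\fm\smallsetminus\{0\}$.

\smallskip\noindent
Then $W$ contains $\cO[Z]$, hence $B$. We claim that
\begin{equation}\label{eq:claim}
D_n(B)\subset W\quad\text{for all } n\geq0.
\end{equation}

The discrete valuation ring $V=W\cap E$ is a localization of $B$, and it is
unramified over $V\cap k(T)$. Indeed, in case (a), it lies over the Gauss
valuation of $k(T)$, because $b+Z^e$ is not constant modulo $\fm$. In case (b),
it lies over the point $b+z^e$, which is not a branch point. Therefore
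$\Omega_{V/A_\cP[T]}=0$ (the residue extension has no non-zero differentials, and
Nakayama's lemma applies).

We now show $D_n(V)\subset W$ by induction on $n$, the case $n=0$ being clear. By
induction, the last sum in \eqref{eq:leibniz} is in $W$ for $x,y\in V$. So $D_n$
induces a derivation from $V$ to the $V$-module $F/W$. This derivation kills
$A_\cP[T]\subset\cO[Z]$, hence is zero. This proves \eqref{eq:claim}.

Now fix $y\in B$ and $n\geq 0$, and let $f$ be any coefficient of
$$Q(X)=\prod_{h\in G}\bigl(X-D_n(hy)\bigr).$$
The group $\Gal(F/\kb(Z))$ permutes the factors, so $f\in\kb(Z)$. As each $hy$ is
in $\kb[[Z]]$, the function $f$ has no pole at $0$. By \eqref{eq:claim}, it has
no pole in $\fm\smallsetminus\{0\}$ and its Gauss valuation is non-negative. We
may thus write
$$f=\frac{p(Z)}{\prod_j(1-Z/z_j)},\qquad p\in\kb[Z],\quad v(z_j)\leq0.$$
The denominator has Gauss valuation $0$. Hence $p\in\cO[Z]$ and
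$f(0)=p(0)\in\cO$. Setting $Z=0$ in $Q(D_ny)=0$, we find that $(D_ny)(0)$ is
integral over $\cO$, and so lies in $\cO$. This is the coefficient of $Z^n$ in
$y$.
\end{proof}

\begin{lemma}\label{fixed}
The group $I$ fixes $b$ and the coefficients of every $y\in B$.
\end{lemma}

\begin{proof}
Let $\sigma\in I$. Then $\sigma(b)$ is a branch point in $b+\fm$, so
$\sigma(b)=b$. Acting on $\kb((Z))$ through the coefficients, $\sigma$ therefore
fixes $k(T)$ and induces some $h\in G$. By lemma \ref{integral}, there is a
reduction map $B\to(\cO/\fm)[[Z]]$. Its kernel is a prime over $\cP A_\cP[T]$,
again because $b+Z^e$ is not constant modulo $\fm$. This kernel contains $hy-y$
for every $y\in B$, so $h$ belongs to its inertia group. That group is trivial,
as $\cP$ is good. Hence $h=1$.
\end{proof}

\subsubsection{Proof of proposition \ref{local}}

Choose $z\in\fm$ with $z^e=t_0-b$. By lemma \ref{integral}, every $y\in B$
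converges at $z$ in the completion of $\kb$. The map $\varphi:y\mapsto y(z)$ is
an $A_\cP$-algebra morphism sending $T$ to $t_0$, so its values are algebraic
over $k$. Its $k$-linear extension is a morphism as in \S2.1.2.

Let $\pi$ be a uniformizer of $A_\cP$ and $\varpi\in\kb$ an $e$-th root of $\pi$.
For $\sigma\in I$, write $\sigma(\varpi)=\zeta^m\varpi$. Every class $m$ modulo
$e$ occurs, because $X^e-\pi$ is an Eisenstein polynomial over the fixed field of
$I$. As $\sigma$ fixes $z^e$, the quotient $\sigma(z)/z$ is an $e$-th root of
unity. As $z/\varpi^a$ is a unit, this quotient is congruent to $\zeta^{am}$
modulo $\fm$. But $e$ divides $|G|$, so the $e$-th roots of unity are distinct
modulo $\fm$, and $\sigma(z)=\zeta^{am}z$. Since $\sigma$ is continuous, lemma
\ref{fixed} and \eqref{eq:g} give
$$\sigma(\varphi(y))=y(\zeta^{am}z)=\varphi(g^{am}y)\qquad(y\in B).$$
By \eqref{eq:rho}, $\rho(\sigma)=g^{am}$. Hence $\rho(I)=\langle g^a\rangle$.
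\qed

\section{Specializations with prescribed inertia groups}

The general theorem is stated in \S3.1, where theorem 1 is derived from it. Its
proof occupies \S3.2.

\subsection{Statement and consequences}

\subsubsection{General result}

Let $\cP_1,\dots,\cP_s$ be distinct good primes for $E/k(T)$. For each $j$,
choose an integer $a_j\geq1$ and an index $i_j$ such that
$(\cP,t)=(\cP_j,t_{i_j})$ satisfies this condition:

\smallskip\noindent
(R) {\it either $t=\infty$, or $v(t-c)>0$ for some $c\in A_\cP$ and some
extension $v$ of $v_\cP$ to $\kb$.}

\begin{remark}\label{hyp}
Condition (R) follows from either form of the hypothesis in \cite{Leg13}. Indeed,
let $t\neq\infty$ be unitized by $\cP$.

\smallskip\noindent
(1) In theorem 1, some prime of $k(t)$ over $\cP$ has residue degree $1$. Any $v$
over that prime will do.

\smallskip\noindent
(2) In \cite[theorem 3.1]{Leg13}, one has $v_\cP(m_t(c)\,m_{1/t}(c))>0$ for some
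$c\in k$, where $m_t$ is the minimal polynomial of $t$ over $k$ and
$m_\infty=1$. Then $c$ is congruent modulo $\fm$ to a conjugate of $t$ or, if
$t\neq0$, of $1/t$. After conjugating $v$, we get $c\equiv t$ or $c\equiv1/t$. In
the second case, $t$ is a unit and $1/c\equiv t$.
\end{remark}

Let $x_j\in A$ be a uniformizer at $\cP_j$. Set $S=\{j : t_{i_j}\neq\infty\}$ and
$$N=\prod_{j\in S}x_j^{a_j+1},\qquad
\Lambda=\{u\in k : v_{\cP_j}(u)\geq0\text{ for } j=1,\dots,s\}.$$

\begin{theorem}[{\cite[theorem 3.1 and its addendum]{Leg13}}]\label{main}
There is $\theta\in k$ with the following property. For every
$t_0\in\theta+N\Lambda$ which is not a branch point, and for every $j$, an
element of $C_{i_j}^{a_j}$ generates the inertia group of $E_{t_0}/k$ at $\cP_j$.
If $S=\{1,\dots,s\}$, one can take $\theta\in A$.
\end{theorem}

\subsubsection{Hilbertian base fields}

Number fields are hilbertian, so theorem 1 follows from part (1) of remark
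\ref{hyp} and the next statement.

\begin{corollary}[{\cite[corollary 3.3]{Leg13}}]\label{hilbert}
If $k$ is hilbertian, then $\theta+N\Lambda$ contains infinitely many points
$t_0$ whose specializations $E_{t_0}/k$ are linearly disjoint, have group $G$,
and have the inertia groups described in theorem \ref{main}.
\end{corollary}

This can be deduced from \cite[lemma 3.4]{Gey78}, as in \cite{Leg13}. To be
self-contained, we apply instead the standard device of substituting a bounded
rational function for $T$.

\begin{proof}
Given a finite Galois extension $L/k$, we find infinitely many
$t_0\in\theta+N\Lambda$ with $[E_{t_0}L:k]=|G|\,[L:k]$. This equality says that
$E_{t_0}/k$ has group $G$ and is linearly disjoint from $L$. The corollary
follows by induction, with $L$ the compositum of the specializations already
chosen.

Pick $\pi\in k^\times$ of valuation $1$ at every $\cP_j$, and an integer $c\geq1$
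such that $\theta+cN$ is not a branch point. Define $U$ by
$$T=\tau(U)=\theta+\frac{cN}{1+\pi U^2}.$$
For $u\in k$, one has $v_{\cP_j}(\pi u^2)\neq0$, so $v_{\cP_j}(1+\pi u^2)\leq0$.
Hence $\tau(k)\subset\theta+N\Lambda$. The quadratic extension $\kb(U)/\kb(T)$ is
branched at $\theta+cN$, so it is not contained in $E\kb$. Thus
$[E\kb(U):\kb(U)]=|G|$, and $EL(U)/k(U)$ has degree $|G|\,[L:k]$.

Choose a primitive element $y+\lambda$ of this extension, with $y\in E$ integral
over $k[T]$ and $\lambda\in L$. Let $M(U,X)$ be its minimal polynomial. As $k$ is
hilbertian, there are infinitely many $u\in k$ such that $M(u,X)$ is defined and
irreducible and $t_0=\tau(u)$ is not a branch point. They give infinitely many
$t_0$. A place of $EL(U)$ extending $U\mapsto u$ sends $y+\lambda$ to a root of
$M(u,X)$ lying in $E_{t_0}L$. So $[E_{t_0}L:k]\geq|G|\,[L:k]$, and the reverse
inequality is clear.
\end{proof}

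\subsection{Proof of theorem \ref{main}}

Let $j\in S$, and take $v_j$ and $c_j$ as in (R). If $\sigma\in\mathrm{G}_k$
preserves $v_j$, then the branch points $t_{i_j}$ and $\sigma(t_{i_j})$ are both
congruent to $c_j$, hence equal. So $t_{i_j}$ lies in the fixed field of the
stabilizer of $v_j$, in which $k$ is dense. We may therefore choose
$\theta_j\in A_{\cP_j}$ with
$$v_j\bigl(\theta_j-t_{i_j}-x_j^{a_j}\bigr)>a_j.$$
For $j\notin S$, set $\theta_j=x_j^{-a_j}$. Weak approximation provides
$\theta\in k$ with $v_{\cP_j}(\theta-\theta_j)>a_j$ for all $j$. If
$S=\{1,\dots,s\}$, the Chinese remainder theorem provides such a $\theta$ in $A$.

Let $t_0\in\theta+N\Lambda$. For $j\in S$, one has $v_j(t_0-t_{i_j})=a_j$, and
proposition \ref{local} gives the required inertia group. For $j\notin S$, one
has $v_{\cP_j}(\theta)=-a_j$ and $v_{\cP_j}(t_0-\theta)\geq0$, so
$v_{\cP_j}(1/t_0)=a_j$. Proposition \ref{local} then applies with the variable
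$1/T$, the branch point $b=0$ and the point $1/t_0$. \qed

\end{document}
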